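\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Existence and mass--charge relation of electrically charged solutions of the $SO(5)$ and $SU(3)$ Higgs-Chern-Simons--Yang-Mills-Higgs systems in $3+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Navarro-L\'erida and Tchrakian found numerically that Higgs-Chern-Simons (HCS) terms can make a charged, spherically symmetric Yang-Mills-Higgs (YMH) soliton lighter than the neutral one. We prove this effect, locate it exactly, and extend the comparison to neutral fields without symmetry. In the $SU(3)$ model, finite energy fields obey $E^2\ge M^2+(Q-Q_*)^2$, where $M$ is the magnetic mass and $Q_*$ is an explicit charge induced by the HCS terms. With the first HCS term alone and no potential, a least energy spherically symmetric dyon exists for every charge $Q$. It is lighter than the neutral one exactly when $Q$ lies strictly between $0$ and $2Q_*$. For all HCS couplings with $12\kappa_1+11\kappa_2\ne0$ and every Higgs selfcoupling, we construct, in an open range of vacua, charged solutions that are lighter than every neutral configuration with the same vacuum and magnetic charge, static or not. The ratio of the masses can be arbitrarily large. In the $SO(5)$ model we prove the effect for the Type II solutions with the first HCS term and no potential.
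\end{abstract}

\section{Introduction}

The aim of this work is to prove that HCS dynamics lowers the mass of charged solitons below that of neutral ones, and to determine which charges it favours.

The HCS densities descend from Chern-Pontryagin densities in higher dimensions \cite{T}. They were first applied to solitons in $3+1$ dimensions in \cite{NRT}. Navarro-L\'erida and Tchrakian \cite{NT} then found, in an $SO(5)$ and an $SU(3)$ model, that the mass can decrease as the electric charge grows. This does not happen for the Julia-Zee (JZ) dyon \cite{JZ}. Similar behaviour was later observed in gauged Skyrme models \cite{later}. The evidence in \cite{NT} is numerical, concerns selected couplings, and compares spherically symmetric solutions with each other. We know of no earlier existence proof for these solutions, and of no formula for the charge at which their mass is least.

We obtain three results for the $SU(3)$ model, whose vacua are labelled by an angle $\gamma$. The first is an energy bound centred on the charge
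\begin{equation}\label{Qstar}
Q_*=\frac{\sin2\gamma}{\sqrt3}\left[\kappa_1+\frac{11-2\cos^2\gamma}{12}\,\kappa_2\right].
\end{equation}
It holds for all couplings and assumes no symmetry (Theorem~\ref{bound}). The second concerns $\kappa_2=\lambda=0$. There the least spherically symmetric mass is attained at every $Q$, and is a strictly increasing function of $|Q-Q_*|$ (Theorem~\ref{exact}). The third is the existence of charged solutions lighter than \emph{all} neutral fields in their sector. We prove this for $\pi/6\le\gamma<\pi/2$ when $\kappa_2=\lambda=0$ (Theorem~\ref{fund}), and for $\gamma$ near $\pi/2$ at general couplings (Theorem~\ref{general}).

The shift by $Q_*$ is a form of the Witten effect \cite{W}, with a field dependent $\theta$ angle. Our bound extends that of \cite{B}. Charge induction and energy bounds for Chern-Simons solitons in $4+1$ dimensions appear in \cite{5d}, and the Gauss law is used in \cite{NRT2} to turn volume integrals into fluxes. The elimination of the Abelian electric potential is taken from \cite{NRT}, where an expansion about the Prasad-Sommerfield (PS) monopole \cite{PS} is also suggested. Variational existence proofs for ordinary monopoles and dyons go back to \cite{var}.

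Section {\bf 2} sets up the models and proves the bound. Sections {\bf 3} and {\bf 4} treat the $SO(5)$ and $SU(3)$ solutions, and Section {\bf 5} summarises. The two existence proofs are in the Appendices.

\section{The models, equations, and charges}

The fields are anti-Hermitian, with $\langle Y,Z\rangle=-\Tr YZ$, $D_\mu=\partial_\mu+[A_\mu,\cdot\,]$ and $\varepsilon^{0123}=1$. The Lagrangian of \cite{NT} is
\begin{equation}
\mathcal L=\Tr\left[\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12D_\mu\Phi D^\mu\Phi\right]-U+\kappa_1\Omega^{(1)}+\kappa_2\Omega^{(2)} .
\end{equation}
Writing $X=D\Phi$ and omitting wedge signs, its HCS densities are
\begin{align}
\Omega^{(1)}d^4x&=4i\Tr\Phi F^2,\\
\Omega^{(2)}d^4x&=4i\Tr\left[\eta^2\Phi F^2+\tfrac29\Phi^3F^2+\tfrac19\Phi F\Phi^2F-\tfrac19(\Phi XX-X\Phi X+XX\Phi)F\right].
\end{align}
With $B_i=\frac12\varepsilon_{ijk}F_{jk}$, the energy is
\begin{equation}
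E=\frac1{4\pi}\int\left[\tfrac12\left(|F_{i0}|^2+|B_i|^2+|D_0\Phi|^2+|D_i\Phi|^2\right)+U\right]d^3x ,
\end{equation}
and the charges are
\begin{equation}\label{charges}
M=\frac1{4\pi}\oint_\infty\langle\Phi,B_i\rangle\,dS_i,\qquad
Q=\frac1{4\pi}\oint_\infty\langle\Phi,F_{i0}\rangle\,dS_i .
\end{equation}
The magnetic charge of \cite{NT} is $\mu=2M$.

In the rest of this Section the gauge group is $SU(3)$, $\eta=1$, and $U=\frac\lambda2(1+2\Tr\Phi^2)^2$ with $\lambda\ge0$. All forms are restricted to a time slice. A variation $\delta A_0=\psi$ gives $\delta F_{i0}=D_i\psi$ and $\delta D_0\Phi=[\psi,\Phi]$. For compactly supported $\psi$ commuting with $\Phi$, the Gauss law therefore reads
\begin{equation}\label{gauss}
\int\langle F_{i0},D_i\psi\rangle\,d^3x=4i\int\Tr(D\psi\,S),
\end{equation}
where
\[
S=(\kappa_1+\kappa_2)\{\Phi,F\}+\frac{\kappa_2}9\left[2\{\Phi^3,F\}+\Phi^2F\Phi+\Phi F\Phi^2-(\Phi XX-X\Phi X+XX\Phi)\right].
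\]

By a \emph{configuration} we mean smooth finite energy data $(A_i,\Phi,F_{i0},D_0\Phi)$ on $\R^3$ that obey the Gauss law, have bounded $\Phi$, and for which the limits \eqref{charges} and
\begin{equation}\label{Qflux}
Q_*=\frac i\pi\oint_\infty\Tr\left[\left((\kappa_1+\kappa_2)\Phi^2+\tfrac12\kappa_2\Phi^4\right)F\right]
\end{equation}
exist. It need not be static or symmetric.

\begin{theorem}\label{bound}
For all $\kappa_1,\kappa_2$ and $\lambda\ge0$, every configuration satisfies
\begin{equation}\label{identity}
\frac1{4\pi}\int\langle F_{i0},D_i\Phi\rangle\,d^3x=Q-Q_*,\qquad E\ge\sqrt{M^2+(Q-Q_*)^2}\,.
\end{equation}
\end{theorem}

\begin{proof}
The point is that $\Tr XS$ is exact. Put
\[
T_1=\Tr(X\Phi^3+\Phi^3X)F,\qquad T_2=\Tr(\Phi X\Phi^2+\Phi^2X\Phi)F,\qquad T_3=\Tr\Phi X^3 .
\]
From $DF=0$ and $DX=[F,\Phi]$ we get
\[
d\Tr\Phi^4F=T_1+T_2,\qquad d\Tr\Phi^2XX=-T_1+T_2+2T_3 .
\]
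Hence
\begin{gather*}
\Tr XS=(\kappa_1+\kappa_2)\,d\Tr\Phi^2F+\tfrac19\kappa_2(2T_1+T_2-T_3)=dW,\\
W=(\kappa_1+\kappa_2)\Tr\Phi^2F+\kappa_2\Tr\left(\tfrac16\Phi^4F-\tfrac1{18}\Phi^2XX\right).
\end{gather*}
Since $\Tr\Phi X\Phi X=0$, we also have
\[
Z:=\Tr\Phi S-W=(\kappa_1+\kappa_2)\Tr\Phi^2F+\kappa_2\Tr\left(\tfrac12\Phi^4F-\tfrac16\Phi^2XX\right).
\]
Let $\chi$ be a radial cutoff that falls from $1$ to $0$ on $R\le r\le2R$, with $|d\chi|\le2/R$. Taking $\psi=\chi\Phi$ in \eqref{gauss} and integrating $\chi\,dW$ by parts gives
\[
\int\chi\langle F_{i0},D_i\Phi\rangle\,d^3x=-\int\partial_i\chi\,\langle\Phi,F_{i0}\rangle\,d^3x+4i\int d\chi\,Z .
\]
The term $\Phi^2XX$ contributes $O(1/R)$, because $\Phi$ is bounded and $X\in L^2$. The other terms on the right are averages of fluxes over $R\le r\le2R$, and tend to $4\pi(Q-Q_*)$. This proves the identity.

The Bianchi identity gives $\int\langle B_i,D_i\Phi\rangle\,d^3x=4\pi M$. Expanding
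\[
|F_{i0}-\sin\alpha\,D_i\Phi|^2+|B_i-\cos\alpha\,D_i\Phi|^2\ge0
\]
then yields $E\ge M\cos\alpha+(Q-Q_*)\sin\alpha$. Maximise over $\alpha$.
\end{proof}

\section{Solutions of the $SO(5)$ HCS-YMH model}

Subsection {\bf 3.1} reduces the Type II fields of \cite{NT} to a variational problem, which we state generally enough to cover $SU(3)$ as well. Subsection {\bf 3.2} compares the masses. Here $\kappa_2=\lambda=0$ and $\eta=1/2$.

\subsection{Imposition of symmetry and boundary values}

Type II fields have a magnetic function $w$, a Higgs triplet $g$, a Higgs singlet $h$ and an Abelian potential $V$. We choose the sign of $w$ so that
\[
w(0)=1,\quad w(\infty)=0,\quad g(\infty)=\cos\gamma,\quad h(\infty)=\sin\gamma,\qquad0\le\gamma\le\pi/2 .
\]
Throughout the paper, $P=1-w^2$. With $k=4\kappa_1$, the reduced Lagrangian \cite{NRT,NT} is
\[
2r^2\mathcal L=-\left[2w'^2+\frac{P^2}{r^2}+r^2g'^2+2w^2g^2+r^2h'^2\right]+r^2V'^2-2kPgV' .
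\]
Regular solutions have constant $h$ and $r^2V'=kPg$. Thus $Q=k\sin\gamma\cos\gamma$ in the normalisation \eqref{charges}. The remaining equations are those of the energy $E=\frac12(I[w]+C[w,g])$, where
\begin{equation}\label{IC}
I[w]=\int_0^\infty\left(2w'^2+\frac{P^2}{r^2}\right)dr,\qquad
C[w,f]=\int_0^\infty\left(r^2f'^2+2w^2f^2+\frac{k^2P^2f^2}{r^2}\right)dr .
\end{equation}

For $N\in\R$ and $c\ge0$, define
\begin{equation}\label{Psi}
\Psi_N(c)=\max_{|\omega|\le1}\left[(1-\omega^2)c+4\omega N\right]=
\begin{cases}c+4N^2/c,&c>2|N|,\\4|N|,&c\le2|N|.\end{cases}
\end{equation}
This function is $C^1$ and nondecreasing in $c$, and strictly increasing in $|N|$. Also $\Psi_0(c)=c$. The following Lemma is proved in Appendix {\bf A}.

\begin{lemma}\label{min}
Let $k,N\in\R$ and $m>0$. The functional $J_N=I+\Psi_N(C)$ attains its minimum among pairs $(w,f)$ with $I,C<\infty$, $w(0)=1$ and $f(\infty)=m$. There is a minimiser for which $\omega=2N/C$ lies in $(-1,1)$ and
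\begin{equation}\label{EL}
(r^2f')'=\left(2w^2+\frac{k^2P^2}{r^2}\right)f,\qquad
w''=-\frac{wP}{r^2}+(1-\omega^2)\,wf^2\left(1-\frac{k^2P}{r^2}\right).
\end{equation}
Moreover $(1-w)/r^2$ and $f/r$ are smooth functions of $r^2$, the function $w$ decays exponentially, and $r^2f'\to C/m$ at infinity.
\end{lemma}

\subsection{Type II solutions}

\begin{theorem}\label{so5}
Let $\kappa_1\ne0$. For each $0\le\gamma<\pi/2$ there is a smooth Type II solution of least energy $e(\gamma)$, with $Q=2\kappa_1\sin2\gamma$. The ratio $e(\gamma)/\cos\gamma$ is strictly decreasing. In particular, each of these solutions with $\gamma>0$ is charged, and is lighter than every neutral Type II solution.
\end{theorem}

\begin{proof}
Existence is Lemma~\ref{min} with $N=0$ and $m=\cos\gamma$. For $0<t<1$, replace a minimiser by $(w(tr),t\,g(tr))$. This multiplies the $k^2$ term of $I+C$ by $t^3$ and all other terms by $t$, which proves the monotonicity.

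A neutral solution has $\gamma=0$ or $\gamma=\pi/2$. In the first case its energy is at least $e(0)$. In the second case the maximum principle gives $g\equiv0$, so $(r^2w'^2-P^2/2)'=2rw'^2\ge0$. Then $r^2w'^2\ge P^2/2\to1/2$, which is incompatible with $w(\infty)=0$.
\end{proof}

As in \cite{NT}, this comparison is between different values of $\gamma$. In the $SU(3)$ model we keep both the vacuum and the magnetic charge fixed.

\section{Solutions of the $SU(3)$ HCS-YMH model}

After imposing symmetry in Subsection {\bf 4.1}, we treat the first HCS term in Subsection {\bf 4.2} and general couplings in Subsection {\bf 4.3}.

\subsection{Imposition of symmetry and boundary values}

Let $t_a=\frac i2\lambda_a$, with $\lambda_a$ the Gell-Mann matrices, and let $n=\hat x_jt_j$, summed over $j=1,2,3$. The Ansatz of \cite{NT} is
\begin{equation}\label{ansatz}
A_i=-\frac{1-w}r\,\varepsilon_{ijl}\hat x_jt_l,\qquad\Phi=h\,n+g\,t_8,\qquad A_0=u\,n+v\,t_8 ,
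\end{equation}
with $w(0)=1$, $h(0)=u(0)=0$ and
\begin{equation}\label{bc}
w(\infty)=0,\qquad h(\infty)=m:=\cos\gamma,\qquad g(\infty)=\sin\gamma,\qquad0<\gamma<\pi/2 .
\end{equation}
The fields \eqref{ansatz} are exactly the static fields fixed by two symmetries of the action. One is the group of simultaneous space and $SU(2)$ rotations. The other combines $x_2\to-x_2$, time reversal, complex conjugation and $\Phi\to-\Phi$. By symmetric criticality \cite{Pal}, the reduced equations therefore imply the full ones.

We say that a configuration lies in the \emph{sector} $\gamma$ if $M$ and $Q_*$ take the values given by
\[
\Phi=\cos\gamma\,t_3+\sin\gamma\,t_8,\qquad r^2B_r=t_3 .
\]
This includes every configuration that approaches these values uniformly at infinity in local gauges, and in particular those of the form \eqref{ansatz}--\eqref{bc}. Then $M=m/2$. With $\phi_\pm=\frac12(\pm\cos\gamma+\sin\gamma/\sqrt3)$, Eq.~\eqref{Qflux} gives
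\[
Q_*=(\phi_+^2-\phi_-^2)\left[2(\kappa_1+\kappa_2)-\kappa_2(\phi_+^2+\phi_-^2)\right],
\]
which is \eqref{Qstar}.

\subsection{The first HCS term: the mass--charge relation}

Let $\kappa_2=\lambda=0$, and now set $k=-4\kappa_1/\sqrt3$, so that $Q_*=-kM\sin\gamma$. The reduced Lagrangian \cite{NT} is
\begin{align*}
4r^2\mathcal L={}&-\left[2w'^2+\frac{P^2}{r^2}+r^2h'^2+2w^2h^2+r^2g'^2\right]\\
&+\left[r^2u'^2+2w^2u^2+r^2v'^2\right]+2k\left[Phv'+g(Pu)'\right],
\end{align*}
and $4E$ is the integral of the sum of the first two brackets. For regular fields the Gauss law is
\begin{equation}\label{G2}
r^2v'=-kPh,\qquad(r^2u')'=2w^2u-kPg' .
\end{equation}
The other field equations are
\begin{equation}\label{others}
\begin{gathered}
r^2g'=-kPu,\qquad(r^2h')'=2w^2h-kPv',\\
w''=-\frac{wP}{r^2}+w(h^2-u^2)+kw(hv'-ug') .
\end{gathered}
\end{equation}
Let $E_{\min}(Q)$ be the infimum of the energy over configurations of the form \eqref{ansatz}--\eqref{bc} with charge $Q$. Write $E_*=E_{\min}(Q_*)$.

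\begin{theorem}\label{exact}
Let $\kappa_2=\lambda=0$, $\kappa_1\in\R$ and $0<\gamma<\pi/2$. For every real $Q$, the value $E_{\min}(Q)$ is attained by a smooth static solution, and
\begin{equation}\label{mass}
E_{\min}(Q)=\tfrac14\min J_{Q-Q_*},\qquad Q_*=\frac{\kappa_1}{\sqrt3}\sin2\gamma .
\end{equation}
It depends only on $|Q-Q_*|$, increases strictly with it, and satisfies
\begin{equation}\label{gap}
E_{\min}(Q)\ge\tfrac12\left(E_*+\sqrt{E_*^2+(Q-Q_*)^2}\right).
\end{equation}
Hence $E_{\min}(Q)<E_{\min}(0)$ if and only if $Q$ lies strictly between $0$ and $2Q_*$.
\end{theorem}

\begin{proof}
Put $N=Q-Q_*$. For any configuration in question, \eqref{identity} and \eqref{G2} give
\[
2N=\int_0^\infty\left(r^2u'h'+2w^2uh-kPhg'\right)dr .
\]
Using this and $r^2v'=-kPh$, we obtain for every $\omega$
\begin{align*}
4E={}&I[w]+(1-\omega^2)\,C[w,h]+4\omega N\\
&+\int_0^\infty\left[r^2(u'-\omega h')^2+2w^2(u-\omega h)^2+\left(rg'+\frac{\omega kPh}r\right)^2\right]dr .
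\end{align*}
Dropping the squares and maximising over $|\omega|\le1$ gives $4E\ge J_N[w,h]$.

Conversely, take $(w,f)$ and $\omega$ from Lemma~\ref{min}, and set
\begin{equation}\label{sol}
h=f,\qquad u=\omega f,\qquad v=k\int_r^\infty\frac{Pf}{\rho^2}\,d\rho,\qquad g=\sin\gamma+\omega v .
\end{equation}
These fields are smooth on $\R^3$ and satisfy \eqref{bc}. Eqs.~\eqref{G2} and \eqref{others} reduce to \eqref{EL}, so they form a solution. Its charge is
\[
\tfrac12\lim_{r\to\infty}r^2(hu'+gv')=\tfrac12\omega C-\tfrac12km\sin\gamma=N+Q_* .
\]
The three squares vanish, so $4E=I+C+4N^2/C=\min J_N$. This proves \eqref{mass}.

The functional $J_N$ depends on $N$ only through $|N|$. If $|N_1|<|N_2|$, evaluating $J_{N_1}$ at a minimiser of $J_{N_2}$ shows that $\min J_{N_1}<\min J_{N_2}$. Finally, $I+C\ge4E_*$ and $C\le4E_{\min}(Q)$. Thus $E_{\min}-E_*\ge N^2/(4E_{\min})$, which is \eqref{gap}.
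\end{proof}

The lightest solution has $\omega=0$. Its JZ potential $u$ vanishes, and its whole charge is induced by the HCS term. The lightest neutral solution cancels this charge with a JZ field, which costs energy.

We now drop the symmetry of the neutral competitor. We use the PS functions
\begin{equation}\label{PSf}
\bar w=\frac x{\sinh x},\qquad\bar H=\coth x-\frac1x,\qquad\bar w'=-\bar w\bar H,\qquad x^2\bar H'=\bar P:=1-\bar w^2 .
\end{equation}

\begin{theorem}\label{fund}
Let $\kappa_2=\lambda=0$, $\kappa_1\ne0$ and $\pi/6\le\gamma<\pi/2$. Every neutral configuration in the sector $\gamma$ has
\begin{equation}\label{ratio}
\frac E{E_*}>\sqrt{\frac{1+k^2\sin^2\gamma}{1+\frac13k^2\cos^2\gamma}}\ \ge1 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{PSf}, $I[\bar w]$ and $\int(x^2\bar H'^2+2\bar w^2\bar H^2)\,dx$ are equal, and their sum is $2[\bar P\bar H]_0^\infty=2$. Also
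\[
\beta:=\int_0^\infty\frac{\bar P^2\bar H^2}{x^2}\,dx=\int_0^\infty\bar P\bar H^2\bar H'\,dx<\frac13 .
\]
The trial pair $(\bar w(r/R),m\bar H(r/R))$ has $J_0=m^2R+(1+\beta k^2m^2)/R$. Optimising in $R$ gives
\[
E_*\le M\sqrt{1+\beta k^2m^2}<M\sqrt{1+k^2m^2/3}.
\]
By Theorem~\ref{bound}, a neutral configuration has $E\ge M\sqrt{1+k^2\sin^2\gamma}$. Finally, $3\sin^2\gamma\ge\cos^2\gamma$ in the stated range.
\end{proof}

Taking $\cos\gamma=1/|k|$ and $|k|\to\infty$ makes the ratio \eqref{ratio} arbitrarily large. For $\gamma>\pi/6$ the eigenvalues $\phi_\pm$ are adjacent in the spectrum of $-i\Phi$ at infinity. The Theorem thus covers the whole range in which the monopole \eqref{ansatz} is fundamental in the sense of \cite{EW}.

\subsection{Both HCS terms and a Higgs potential}

As $\gamma\to\pi/2$ the monopole core grows like $1/m$, and the HCS terms become a small perturbation whatever the couplings. The ratio $Q_*/M$ nevertheless has the finite limit
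\[
K=\frac{12\kappa_1+11\kappa_2}{3\sqrt3}\,.
\]

\begin{theorem}\label{general}
Let $K\ne0$. There is an $m_0>0$, depending only on $\kappa_1$ and $\kappa_2$, with the following property. For every $\lambda\ge0$ and $0<m=\cos\gamma<m_0$, there is a smooth static solution \eqref{ansatz}--\eqref{bc} with
\begin{equation}\label{asym}
E=M\left(1+O(m^2)\right),\qquad Q=M\left(K+O(m)\right)\ne0 .
\end{equation}
It is strictly lighter than every neutral configuration in its sector. Indeed, these have $E\ge M\big(\sqrt{1+K^2}-O(m^2)\big)$. The error terms are uniform in $\lambda$.
\end{theorem}

\begin{proof}
Appendix {\bf B} constructs the solution and proves the estimate for $E$. Theorem~\ref{bound} then gives $|Q-Q_*|\le\sqrt{E^2-M^2}=O(mM)$. By \eqref{Qstar}, $Q_*=M(K+O(m^2))$, and the estimate for $Q$ follows. The bound on neutral configurations is Theorem~\ref{bound} with $Q=0$.
\end{proof}

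For the couplings $\kappa_1=\kappa_2=1$ used in \cite{NT}, we have $1+K^2=556/27$. Near $\gamma=\pi/2$, every neutral configuration is then more than $4.5$ times as heavy as the charged solution.

\section{Summary, comments and outlook}

The lowering of the mass observed in \cite{NT} has a simple origin in the $SU(3)$ model. By \eqref{identity}, the charge that enters the energy bound is $Q-Q_*$ rather than $Q$.
\begin{itemize}
\item For $\kappa_2=\lambda=0$ the effect occurs for every $\kappa_1\ne0$ and every $0<\gamma<\pi/2$. Within the Ansatz, the mass is least exactly at $Q_*$, and is below the neutral mass exactly between $0$ and $2Q_*$.
\item In the ranges of Theorems~\ref{fund} and \ref{general}, no neutral configuration is as light as the charged solution, even without symmetry. These ranges include every $\lambda\ge0$ and all $(\kappa_1,\kappa_2)$ off one line.
\end{itemize}

Several questions remain open. When $\kappa_2\ne0$ or $\lambda>0$, we have proved existence only near $\gamma=\pi/2$. At the points $\kappa_1=\kappa_2=1$, $\gamma=\pi/6,\pi/3$ computed in \cite{NT}, our results give only the bound \eqref{identity}. In the $SO(5)$ model $\Phi$ does not lie in the gauge algebra, so the proof of Theorem~\ref{bound} does not apply, and we have treated only Type II with $\kappa_2=\lambda=0$. We have not addressed uniqueness or dynamical stability.

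\appendix
\section{The one dimensional variational problem}

We prove Lemma~\ref{min}, working with locally absolutely continuous pairs $(w,f)$.

\paragraph{Existence.}
Replacing $(w,f)$ by $(\min(|w|,1),\min(|f|,m))$ increases neither $I$ nor $C$. So there is a minimising sequence with $0\le w\le1$ and $0\le f\le m$. Both $I$ and $C$ are bounded along it, since $\Psi_N(c)\ge c$. The Cauchy-Schwarz inequality gives
\[
|w(r)-1|\le\sqrt{Ir/2},\qquad|f(r)-m|\le\sqrt{C/r} .
\]
A subsequence converges locally uniformly and weakly in $H^1_{\rm loc}(0,\infty)$, and these inequalities preserve the boundary values. The functionals $I$ and $C$ are lower semicontinuous, and $\Psi_N$ is continuous and nondecreasing. The limit is therefore a minimiser. Since $f\to m$ and $C<\infty$, we have $w\in H^1(0,\infty)$. Hence $w(\infty)=0$ and $I,C>0$.

\paragraph{The equations.}
Suppose that $C\le2|N|$, so that $\Psi_N'(C)=0$. Under the dilation $(w,f)(r/R)$, the derivative of $J_N$ at $R=1$ is then $-I\ne0$, a contradiction. Thus $|\omega|<1$ and $\Psi_N'(C)=1-\omega^2>0$. Compactly supported variations give $\delta I+(1-\omega^2)\delta C=0$, which is \eqref{EL}. In particular, $w$ and $f$ are smooth for $r>0$.

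\paragraph{The origin.}
By \eqref{EL}, $r^2f'$ is nondecreasing. Its limit at $0$ vanishes because $C<\infty$, so $f$ is nondecreasing. If $f(0)>0$, Eq.~\eqref{EL} would give $f'\ge c/r$ near $0$ with $c>0$, which is impossible for bounded $f$. So $f(0)=0$.

Choose $r_0$ such that $w\ge2/3$ on $(0,r_0]$. There $2w^2>3/4$, so $r^{1/2}$ is a supersolution of the equation for $f$. The maximum principle gives $f\le c\,r^{1/2}$. Also $w(1+w)>1$, so $z=1-w$ obeys
\[
z''\ge z/r^2-c^2r .
\]
Comparison with a large multiple of $r^{3/2}$ gives $z=O(r^{3/2})$.

Regard $p=z/r^2$ and $q=f/r$ as radial functions on $\R^5$. They are $O(r^{-1/2})$, and away from the origin they satisfy
\begin{align*}
\Delta p&=-(2+w)p^2+(1-\omega^2)\,wq^2\left[k^2(1+w)p-1\right],\\
\Delta q&=\left[k^2(1+w)^2p^2-2(1+w)p\right]q,
\end{align*}
with $w=1-r^2p$. The right-hand sides are $O(r^{-3/2})$, and so lie in $L^3_{\rm loc}(\R^5)$. Since $p,q=o(r^{-3})$, the equations hold in distributions across the origin. Hence $p,q\in W^{2,3}_{\rm loc}\subset C^0$, and they are smooth by elliptic regularity. Being radial, they are smooth functions of $r^2$.

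\paragraph{Infinity.}
The equation for $w$ has the form $w''=\nu(r)w$ with $\nu\to(1-\omega^2)m^2>0$. Since $w\to0$, it decays exponentially. Then $(r^2f')'$ is integrable, so $r^2f'$ has a limit. Multiplying the equation for $f$ by $f$ and integrating gives $C=m\lim r^2f'$. \qed

\section{The $SU(3)$ solutions near $\gamma=\pi/2$}

We construct the solutions of Theorem~\ref{general}. Constants may depend on $\kappa_1$ and $\kappa_2$, but not on $m$ or $\lambda$.

\paragraph{Rescaling.}
Use the radial coordinate $x=mr$, divide $A_\mu$ by $m$, and write
\begin{gather*}
\Phi=t_8+m\tilde\Phi,\qquad\tilde\Phi=Hn+Gt_8,\qquad\Lambda=\lambda/m^2,\\
s=\frac{g^2+h^2-1}{2m}=G+\frac m2(G^2+H^2).
\end{gather*}
The rescaled potential is $2\Lambda s^2$. Within the Ansatz, $t_8$ commutes with all fields and $[A_0,\Phi]=0$. The field equations become
\begin{align}
-D_jF_{ji}+[\tilde\Phi,D_i\tilde\Phi]-[A_0,D_iA_0]&=mR_i,\label{b1}\\
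-D_iD_i(Hn)&=m\left(R_H-8\Lambda sHn\right),\label{b2}\\
-D_iD_iA_0&=mR_0,\label{b3}\\
(-\Delta+8\Lambda)s&=m\left(R_G-8\Lambda sG-\tfrac12\Delta(G^2+H^2)\right).\label{b4}
\end{align}
The last one is the singlet equation $-\Delta G+8\Lambda s(1+mG)=mR_G$, rewritten for $s$.

The $R$'s come from the HCS terms, and we need only their structure. By $DF=0$ and $DX=[F,\Phi]$, the variations of the HCS forms are sums of products of two or three factors $F$ or $X$, with coefficients polynomial in $\Phi$. Each factor scales as $m^2$, while the YMH terms scale as $m^3$. So each $R$ is a sum of products of two or three of the rescaled fields $B_i$, $F_{i0}$, $D_i\tilde\Phi$, with coefficients polynomial in $m$ and $\tilde\Phi$.

\paragraph{Function spaces.}
On $\R^3$, let
\[
\cX=\{\psi\in L^6:\nabla\psi\in H^2\},\qquad\cY=\dot H^{-1}\cap H^1,
\]
normed so that $\Delta:\cX\to\cY$ is an isometry. Let $(\bar A,\bar\Phi=\bar Hn)$ be the PS monopole \eqref{PSf}, with covariant derivative $\bar D$. The Sobolev and Hardy inequalities give the following facts.
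\begin{itemize}
\item Elements of $\cX$ are bounded and vanish at infinity, and $\R\oplus\cX$ is a Banach algebra.
\item Multiplication by an element of $\R\oplus\cX$, or by $\bar\Phi$, is bounded on $\cX$ and on $\cY$.
\item $\bar D$ maps $\cX$ into $H^2$, and $L^1\cap H^1\subset\cY$.
\end{itemize}

Write $A=\bar A+a$ and $Hn=\bar\Phi+\varphi$. The unknown is $\xi=(a,\varphi,A_0,s)$, of the symmetric form \eqref{ansatz}, with norm
\[
\|\xi\|=\|a\|_{H^3}+\|\varphi\|_\cX+\|A_0\|_\cX+\|s\|_\cX+\Lambda\|s\|_\cY .
\]
For $\|\xi\|\le1$ and small $m$, the function
\[
G=\frac{\sqrt{1+2ms-m^2H^2}-1}m
\]
is given by a convergent power series in $\R\oplus\cX$, and $G-s=O(m)$ in that space.

The fields $B_i$, $F_{i0}$ and $D_i\tilde\Phi$ lie in $H^2$, so every $R$ lies in $L^1\cap H^1$. The terms $\Lambda sHn$, $\Lambda sG$ and $\Delta(G^2+H^2)$ are bounded in $\cY$. On the left of \eqref{b1}, the terms nonlinear in $\xi$ lie in $H^1$. In the Ansatz we have $\partial_ia_i=\bar D_ia_i=0$. So on the left of \eqref{b2} and \eqref{b3}, the nonlinear terms have the forms $[a_i,\bar D_i\psi]$ and $[a_i,[a_i,\psi]]$, and lie in $L^1\cap H^1$.

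The system therefore takes the form
\begin{equation}\label{fp}
\mathbf L\xi=\mathbf N(\xi)+m\,\mathbf R(\xi)\qquad\text{in }H^1\times\cY^3 .
\end{equation}
Here $\mathbf L$ is the linearisation of the left-hand sides at $\xi=0$. The map $\mathbf N$ is a bounded polynomial without constant or linear terms. The map $\mathbf R$ is uniformly bounded and Lipschitz on the unit ball. All these maps preserve the symmetry class.

\paragraph{The linear operator.}
The operator $\mathbf L$ has three diagonal blocks. On $s$ it is $-\Delta+8\Lambda$, and the Fourier transform gives
\[
\|s\|_\cX+8\Lambda\|s\|_\cY\le2\|(-\Delta+8\Lambda)s\|_\cY .
\]
On $A_0$ it is $-\bar D_i\bar D_i$. Its quadratic form controls $\|\nabla A_0\|_2^2$, by the Hardy inequality $\int u^2dx\le4\int x^2u'^2dx$.

On $(a,\varphi)$ it is the Hessian of the YMH energy at the PS monopole. For $w(0)=1$, $w(\infty)=0$ and $H(\infty)=1$,
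\begin{equation}\label{bog}
I[w]+\int_0^\infty\left(x^2H'^2+2w^2H^2\right)dx=2+\int_0^\infty\left[2(w'+wH)^2+\left(xH'-\frac Px\right)^2\right]dx .
\end{equation}
With $y=w-\bar w$ and $z=H-\bar H$, the quadratic part of the right-hand side is
\[
\mathcal Q=\int_0^\infty\left[2(y'+\bar Hy+\bar wz)^2+\left(xz'+\frac{2\bar wy}x\right)^2\right]dx .
\]
Expanding the left-hand side instead gives
\begin{align*}
\mathcal Q={}&\int_0^\infty\left[2y'^2+\frac{4y^2}{x^2}+2y^2+x^2z'^2+2\bar w^2z^2\right]dx\\
&+\int_0^\infty\left[\left(2\bar H^2-2-\frac{6\bar P}{x^2}\right)y^2+8\bar w\bar Hyz\right]dx .
\end{align*}
The first integral is equivalent to $\|a\|_{H^1}^2+\|\nabla\varphi\|_2^2$. The second is compact relative to it, since its coefficients are bounded and vanish at infinity. As $\mathcal Q\ge0$, it is coercive provided its kernel is trivial.

Suppose $\mathcal Q=0$, and write $y=\bar w\rho$. Then $z=-\rho'$, $x^2\rho''=2\bar w^2\rho$ and $\rho(0)=0$. If $\rho\not\equiv0$, there is a point where $\rho\rho'>0$, and $|\rho'|$ increases beyond it. This contradicts $z(\infty)=0$. So the kernel is trivial.

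The $A_0$ and $(a,\varphi)$ blocks are thus invertible on their energy spaces, by the Lax-Milgram theorem. Their principal part is $-\Delta$, and their coefficients do not involve $m$ or $\Lambda$. Elliptic estimates place the solutions in $\cX$ and $H^3\times\cX$ respectively. Hence $\mathbf L^{-1}$ is bounded uniformly in $\Lambda\ge0$.

\paragraph{The solution.}
For a suitable constant $c$ and all small $m$, the map $\xi\mapsto\mathbf L^{-1}(\mathbf N(\xi)+m\mathbf R(\xi))$ is a contraction of the ball $\|\xi\|\le cm$. Its fixed point solves \eqref{fp}. It is locally of class $C^{1,1/2}$, and hence smooth by elliptic regularity.

Since $y\in H^1(0,\infty)$, and $\varphi$ and $s$ vanish at infinity, the boundary values \eqref{bc} hold. By \eqref{b3}, the functions $(r^2v')'$ and $(r^2u')'-2w^2u$ are integrable on $(0,\infty)$. So is $w^2u$, and therefore the limit $Q$ exists.

By \eqref{bog}, the energy of $w$ and $h$ is $M(1+O(\|\xi\|^2))$. The rest of the energy is at most a constant times
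\[
m\left(\|D_iA_0\|_2^2+\|\nabla G\|_2^2+\Lambda\|s\|_2^2\right).
\]
This is $O(m^3)$, because $\Lambda\|s\|_2^2\le c\,\Lambda\|s\|_\cY\|s\|_\cX$. Thus $E=M(1+O(m^2))$. \qed

\end{document}
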